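\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.35cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbZ{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\HC{\mathcal{H}}
\def\H{\mathsf{H}}
\def\g{\mathfrak{g}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\FFF{\mathfrak{F}}
\def\Con{\mathrm{Con}}
\def\PV{\mathrm{PV}}
\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\Tr{\mathrm{Tr}}
\def\GL{\mathrm{GL}}
\def\QCoh{\mathrm{QCoh}}
\def\dCrit{\mathrm{dCrit}}
\def\loc{\mathrm{loc}}
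\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\sk{\vspace{2mm}}

\title{Non-perturbative quantization of lattice Yang-Mills theory\\ and its area dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The local derived critical loci of lattice gauge theory are quantized in every dimension, with $\hbar$ a polynomial variable. The result is a prefactorization algebra whose states, for real actions, are the Gibbs measures. For the $\GL_n$-model of Benini, Fern\'andez and Schenkel its cohomology is shown to lie in degree zero, and in two dimensions it is computed exactly: the observables of a rectangle of area $A$ are symmetric rational functions with prescribed poles of order at most $A$. Local constancy therefore holds to all orders in $\hbar$ and fails for every $\hbar\neq 0$. The dg-categories of the model are quantized along one lattice direction by Harish-Chandra bimodules, and this quantization is shown not to extend to the plane. On a closed surface with $A$ plaquettes, the derived critical locus is identified with the character stack of the circle bundle of Euler number $A$, and a conjecture of Davison is proved for these $3$-manifolds.
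\end{abstract}

\tableofcontents

\section{Introduction and summary}
Factorization algebras \cite{CG1,CG2} describe a quantum field theory by assigning a cochain complex of observables to each region of spacetime. They are usually produced by Batalin-Vilkovisky (BV) quantization, which is perturbative in two respects: it sees only the formal neighborhood of one classical solution, and it treats $\hbar$ as a formal parameter. For non-Abelian gauge theories one would like to lift both restrictions. A lattice is a natural place to attempt this, since there the gauge fields on a bounded region form an affine variety.
\sk

The classical half of this program was carried out by Benini, Fern\'andez and Schenkel \cite{BFS}. They described the derived critical locus of $\GL_n$-Yang-Mills theory on $\bbZ^2$ with plaquette action $\Tr\,E$, which we call the \textit{trace model}. They proved that the dg-categories of quasi-coherent complexes on its local pieces form a locally constant prefactorization algebra $\FFF$. The quantization of $\FFF$ is posed as an open problem in \cite[Remark 5.4]{BFS}, along with two specific questions. First, the $(-1)$-shifted Poisson structure calls for an ``$\mathbb{E}_{-1}$-monoidal'' deformation of dg-categories, which has no evident meaning. Can one instead give up a lattice direction and quantize pointed dg-categories? Second, the quantum theory is known to depend on areas \cite{Migdal,Witten91}. How does this arise from a locally constant prefactorization algebra?
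\sk

This paper answers these questions without expanding in the fields or in $\hbar$. Some of the ingredients are well known. BV complexes are twisted de Rham complexes \cite{Witten90,JF}, a point of view that was applied to scalar lattice theories in \cite{Weinzierl}. Discrete prefactorization algebras in one dimension were quantized in \cite{CC}, and Hamiltonian gauge theory on graphs was quantized, formally in $\hbar$, in \cite{BPS}. The character expansion of $2$-dimensional lattice gauge theory is due to Migdal \cite{Migdal}. What is needed beyond this is control of the non-perturbative BV cohomology. We obtain it from one algebraic fact: the functions on a plaquette, weighted by $e^{\Tr E/\hbar}$, form an increasing union of free rank one modules over the enveloping algebra of $\mathfrak{gl}_n$, with inclusions given by Capelli determinants.
\sk

The paper is organized as follows. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:BV} we construct a prefactorization algebra $\AAA$ of quantum observables over $\bbK[\hbar]$ on $\bbZ^d$, for every dimension, reductive group and polynomial plaquette action. For real actions its states are exactly the infinite-volume Gibbs measures (Proposition \ref{prop:states}). Section \ref{sec:flat} proves that for the trace model the cohomology of $\AAA$ lies in degree zero and is flat over $\bbK[\hbar]$, in every dimension (Theorem \ref{theo:flat}).
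\sk

Section \ref{sec:exact} contains our main result, the exact solution in two dimensions (Theorem \ref{theo:exact}). For a rectangle $V$ of area $A$ it gives
\begin{equation}\label{eqn:intro}
\H^\bullet\AAA(V)\,\cong\,\bigcup_{k\geq 0}\ \Big(\prod_{i=1}^n (y_i+\hbar)(y_i+2\hbar)\cdots(y_i+k\hbar)\Big)^{-A}\ \bbK[\hbar][y_1,\dots,y_n]^{S_n}\quad,
\end{equation}
and the prefactorization products are multiplication of rational functions. At $\hbar=0$ the poles merge and the right-hand side is independent of $A$. For $\hbar\neq 0$ they separate, and the area is their maximal order (Theorem \ref{theo:area}).
\sk

In Section \ref{sec:cat} we assemble the BV complexes with Wilson lines into dg-categories. Inverting time evolution turns them into a locally constant prefactorization algebra on $\bbZ$, given by Harish-Chandra bimodules, whose classical limit is $\FFF$ (Theorem \ref{theo:cat}). Gauss's law prevents its extension to $\bbZ^2$ already at first order in $\hbar$ (Proposition \ref{prop:nogo}). Section \ref{sec:closed} shows that on closed surfaces even the classical theory depends on the area, which appears as the Euler number of a circle bundle (Theorem \ref{theo:closed}). This proves Davison's conjecture on superpotential algebras \cite[Conjecture 7.1.1]{Davison} for the non-trivial principal circle bundles over closed oriented surfaces of positive genus.
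\sk

The exact results concern the trace model. For other actions, including the real Wilson action, we prove only Section \ref{sec:BV} and Proposition \ref{prop:migdal}. We do not construct a continuum limit of $\AAA$.

\section{\label{sec:prelim}Preliminaries}
Throughout, $\bbK$ is a field of characteristic $0$ and $R:=\bbK[\hbar]$. Tensor products of $R$-modules are taken over $R$ unless indicated otherwise. We fix a split connected reductive group $G$ with Lie algebra $\g$, a class function $s\in\O(G)^G$ and a dimension $d\geq 2$. The trace model is the case $G=\GL_n$, $s=\Tr$. Representations $W$ are algebraic and finite-dimensional, with action $\rho_W$ and character $\chi_W$.

\subsection{\label{subsec:loci}Local derived critical loci}
A \textit{box} is a subset $V=\prod_i[a_i,b_i]\subset\bbZ^d$ with finite $a_i<b_i$, regarded as a cell complex. A vertex or edge is \textit{interior} if it is not contained in the boundary $\partial V$. All edges at an interior vertex are interior, and all plaquettes containing an interior edge lie in $V$.

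A connection assigns an element $T_e\in G$ to each positively oriented edge. We write $\Con(V)$ and $\Con(\partial V)$ for the varieties of connections. The gauge group $\G(V)=\prod_{x\in V}G$ splits as $\G(V^\circ)\times\G(\partial V)$ according to interior and boundary vertices. It acts by $T_e\mapsto g(x')^{-1}\,T_e\,g(x)$ for $e:x\to x'$. Let $T_i(x)$ belong to the edge from $x$ to $x+\epsilon_i$, where $\epsilon_i$ is the $i$-th unit vector. The holonomy of the plaquette $p$ at $x$ in the directions $i<j$, and the action, are
\begin{equation}
E_p\,=\,T_j(x)^{-1}\,T_i(x+\epsilon_j)^{-1}\,T_j(x+\epsilon_i)\,T_i(x)\quad,\qquad S_V\,=\,\sum_{p\subset V}s(E_p)\quad.
\end{equation}

Let $\PV(V)$ be the algebra of polyvector fields along the fibers of $\Con(V)\to\Con(\partial V)$, with vector fields in degree $-1$. For $X\in\g$, let $L_{e,X}$ be the vector field generating $T_e\mapsto T_e\exp(tX)$. If $e$ is interior, we write $\xi_{e,X}$ for the corresponding generator of $\PV(V)$. Choose a basis $\xi_m$ of the Lie algebra $\g(V^\circ)$ of $\G(V^\circ)$ and let $v_m\in\PV(V)$ be the vector fields generating its action. Following \cite{BSS,BFS}, the local derived critical locus is the derived stack $[Z(V)/\G(V)]$ with
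\begin{equation}
\O(Z(V))\,=\,\PV(V)\otimes\Sym\big(\g(V^\circ)[2]\big)\quad,\qquad
\dd\,=\,\iota_{\dd S_V}+\kappa\quad,\qquad \kappa\,=\,-\sum_m v_m\,\frac{\partial}{\partial\xi_m}\quad.
\end{equation}
For the trace model on $\bbZ^2$ this is the algebra of \cite[Section 4]{BFS}, and $\FFF(V)=\QCoh([Z(V)/\G(V)])$.

As in \cite[Definition 5.1]{BFS}, a \textit{prefactorization algebra} on $\bbZ^d$ is an algebra over the operad of disjoint inclusions of boxes with sides of length $\geq2$. It is \textit{locally constant} if all $1$-ary operations act by weak equivalences.

\subsection{\label{subsec:haar}Haar integrals}
We denote by $\int:\O(G)\to\bbK$ the bi-invariant functional with $\int 1=1$, and use the same symbol for powers of $G$. Integrals involving $e^{S/\hbar}$ are understood as Laurent series in $\hbar^{-1}$.

Consider a connected graph with base vertex $o$, and let $\G_o$ be the group of gauge transformations that are trivial at $o$. The holonomies along any basis of the fundamental group identify $\Con/\G_o$ with a power of $G$. This identification respects Haar integrals and, up to sign, invariant volume forms. Indeed, this is clear for the basis given by a spanning tree, and any two bases are related by Nielsen transformations.

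We also use Migdal's formula \cite{Migdal,Witten91}. Take a cell decomposition of a disk with boundary holonomy $h$ and face holonomies $h_F$, all counter-clockwise. For class functions $\phi_F$ and an irreducible representation $M$, it states that
\begin{equation}\label{eqn:migdal}
\frac{1}{\dim M}\int\chi_M(h)\prod_F\phi_F(h_F)\,=\,\prod_F\frac{1}{\dim M}\int_G\chi_M\,\phi_F\quad.
\end{equation}

\section{\label{sec:BV}Quantum observables of lattice gauge theory}

\subsection{The BV complex}
Contraction with the invariant volume forms of the interior edges identifies $\PV(V)$ with relative differential forms. Let $\Delta$ be the divergence operator corresponding to the relative de Rham differential. Its signs are fixed by $\Delta(f\,\xi_{e,X})=L_{e,X}f$ and $\iota_{\dd S_V}+\hbar\Delta=\hbar\,e^{-S_V/\hbar}\Delta\,e^{S_V/\hbar}$. We extend $\Delta$ linearly over the $\xi_m$ and put $D:=\dd+\hbar\Delta$. For a function $f$, we obtain the Schwinger-Dyson operator
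\begin{equation}\label{eqn:SD}
D(f\,\xi_{e,X})\,=\,\nabla_{e,X}f\,:=\,\hbar\,L_{e,X}f+(L_{e,X}S_V)\,f\quad.
\end{equation}

\begin{defi}
A \textit{boundary charge} on a box $V$ is a representation $W$ of $\G(\partial V)$, regarded as a representation of $\G(V)$. The \textit{quantum observables} with charge $W$ are
\begin{equation}
\AAA(V;W)\,:=\,\big(\O(Z(V))\otimes W\big)^{\G(V)}[\hbar]\quad,
\end{equation}
endowed with the operator $D$. We write $\AAA(V)$ if $W$ is trivial.
\end{defi}

\begin{propo}\label{prop:BV}
\begin{itemize}
\item[(a)] $D^2=0$ on $\O(Z(V))^{\G(V^\circ)}[\hbar]$, and hence on $\AAA(V;W)$.
\item[(b)] Let $V_1,\dots,V_k\subseteq V$ be boxes with disjoint interiors. Multiplication, followed by any $\G(V)$-equivariant map $W_1\otimes\cdots\otimes W_k\to W$ of charges, is a cochain map $\bigotimes_i\AAA(V_i;W_i)\to\AAA(V;W)$.
\end{itemize}
In particular, $\AAA$ is a prefactorization algebra on $\bbZ^d$ with values in complexes of free $R$-modules, and $\AAA(V)/\hbar$ is the dg-algebra of functions on $[Z(V)/\G(V)]$.
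\end{propo}
\begin{proof}
(a) Both $\dd$ and $\iota_{\dd S_V}+\hbar\Delta$ square to zero, so $D^2=\hbar(\Delta\kappa+\kappa\Delta)$. The $v_m$ are divergence free, hence Cartan's formula gives $D^2=-\hbar\sum_m\partial_{\xi_m}\mathcal{L}_{v_m}$, with the Lie derivative acting on $\PV(V)$. On $\G(V^\circ)$-invariant elements, $\mathcal{L}_{v_m}$ agrees up to an overall sign with $\mathrm{ad}_{\xi_m}$ acting on the symmetric algebra. In terms of structure constants,
\[
\sum_m\partial_{\xi_m}\mathrm{ad}_{\xi_m}\,=\,\sum_{m,l} f_{ml}^{m}\,\partial_{\xi_l}+\sum_{m,l,q}f_{ml}^{q}\,\xi_q\,\partial_{\xi_m}\partial_{\xi_l}\quad,
\]
which vanishes by unimodularity and antisymmetry.

(b) The inclusions $\O(Z(V_i))\subseteq\O(Z(V))$ commute with the derivation $\dd$. The operator $\Delta$ is a sum of operators $\Delta_e$, one for each interior edge, and $\Delta_e$ annihilates elements that contain no $\xi_{e,X}$. An interior edge of $V_i$ is not an edge of any other $V_j$. Hence $\Delta$ satisfies the Leibniz rule on products of elements of the $\O(Z(V_i))$.

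The last claim holds because $\G(V)$ is reductive.
\end{proof}

On general products, the failure of the Leibniz rule for $D$ is $\hbar$ times the Schouten bracket. So $\AAA$ is a BV quantization of the $(-1)$-shifted Poisson structure in the sense of \cite{CG2}, except that no completion is taken.

\subsection{Gauge fixing}
Let $\mathsf{T}$ be a forest of interior edges which contains all interior vertices and has exactly one boundary vertex in each component. The slice $Y\subseteq\Con(V)$ on which $T_e=1$ for $e\in\mathsf{T}$ maps isomorphically onto $\Con(V)/\G(V^\circ)$. Let $\mathsf{C}(V)$ be the polyvector fields on this quotient relative to $\Con(\partial V)$, tensored with $R$, with differential $\iota_{\dd S_V}+\hbar\Delta$. In the coordinates of $Y$, it is the Chevalley-Eilenberg complex of the operators $\nabla_{e,X}$ on $\O(Y)[\hbar]$, where $e$ runs over the interior edges not in $\mathsf{T}$.

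\begin{lem}\label{lem:gauge}
Setting $\xi_m=0$ and pushing invariant polyvector fields forward to the quotient defines a $\G(\partial V)$-equivariant quasi-isomorphism $\O(Z(V))^{\G(V^\circ)}[\hbar]\to\mathsf{C}(V)$. It remains one after any base change of $R$.
\end{lem}
\begin{proof}
The map is equivariant by construction. The action map $Y\times\G(V^\circ)\to\Con(V)$ is an isomorphism over $\Con(\partial V)$ which preserves volume forms up to sign, and $S_V$ is pulled back from $Y$. The source of our map is therefore the tensor product of $\mathsf{C}(V)$ with
\[
\mathsf{K}\,=\,\Big(\Sym\big(\g(V^\circ)[1]\oplus\g(V^\circ)[2]\big)[\hbar],\ \kappa+\hbar\Delta\Big)\quad,
\]
where $\g(V^\circ)[1]$ consists of the invariant vector fields on $\G(V^\circ)$. Our map is induced by the augmentation $\mathsf{K}\to R$, which is a cochain map since these vector fields are divergence free. Filter $\mathsf{K}$ by symmetric degree. As $\Delta$ lowers this degree, the associated graded complex is the Koszul complex of $\kappa$, with cohomology $R$. Thus $\mathsf{K}\to R$ is a quasi-isomorphism of bounded above complexes of free modules, hence a homotopy equivalence.
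\end{proof}

\subsection{States}
Let $\bbK=\mathbb{C}$ and specialize $\hbar$ to a non-zero real number. Assume that $s$ is real on a maximal compact subgroup $K\subset G$, as it is for the real Wilson action $\Tr\,E+\Tr\,E^{-1}$. Put $\AAA(\bbZ^d):=\mathrm{colim}_V\,\AAA(V)$. A \textit{state} is a linear functional $\omega$ on $\H^0\AAA(\bbZ^d)$ such that $\omega(1)=1$ and $\omega(f)\geq0$ whenever $f$ is non-negative on $K$-valued connections.

For a finite set $\Lambda$ of edges, let $S_\Lambda$ be the sum of $s(E_p)$ over the plaquettes containing an edge of $\Lambda$. A \textit{Gibbs measure} is a probability measure $\mu$ on $K$-valued connections such that, for all $\Lambda$, the measure $e^{-S_\Lambda/\hbar}\mu$ is invariant under translations of the variables $T_e$ with $e\in\Lambda$. This is the usual Dobrushin-Lanford-Ruelle condition.

\begin{propo}\label{prop:states}
Integration is a bijection from Gibbs measures to states.
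\end{propo}
\begin{proof}
Extend a normalized positive functional on gauge invariant polynomials to all polynomials by first averaging over gauge transformations. By the theorems of Stone-Weierstrass and Riesz, such functionals correspond bijectively to gauge invariant probability measures $\mu$. Since $D$ commutes with averaging, the functional descends to $\H^0$ if and only if $\int\nabla_{e,X}f\,\dd\mu=0$ for all $e$, $X$ and all polynomials $f$. By $C^1$-approximation, this equation then holds for all smooth functions of finitely many edges. Substituting $f\,e^{-S_\Lambda/\hbar}$ for $f$ shows that it is equivalent to the Gibbs condition, as $K$ is connected. Finally, every Gibbs measure is gauge invariant, by the Gibbs condition for the set of edges at a vertex.
\end{proof}

Characterizing Gibbs measures by integration by parts is a classical idea, see \cite{HS}. The combination of Schwinger-Dyson equations with positivity also underlies the lattice bootstrap \cite{AK}. The role of Proposition \ref{prop:states} here is to confirm that $\AAA$ describes Wilson's lattice theory in every dimension.

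\section{\label{sec:flat}The plaquette bimodule and flatness}
Let $U$ be the $R$-algebra generated by elements $\widehat X$, linear in $X\in\g$, with relations $\widehat X\widehat Y-\widehat Y\widehat X=\hbar\,\widehat{[Y,X]}$. It is the Rees algebra of the enveloping algebra of $\g$, and it acts on $M[\hbar]$ by $\pi_M(\widehat X)=-\hbar\rho_M(X)$ for each representation $M$. Let $\ell_X$ and $r_X$ generate $E\mapsto\exp(tX)E$ and $E\mapsto E\exp(tX)$. The \textit{plaquette bimodule} is $P:=\O(G)[\hbar]$ with the $U$-actions
\begin{equation}
\widehat X\cdot f\,=\,\hbar\,\ell_Xf+(\ell_Xs)\,f\quad,\qquad f\cdot\widehat X\,=\,\hbar\,r_Xf+(r_Xs)\,f\quad.
\end{equation}
Both $U$ and $P$ carry compatible conjugation actions of $G$.

The Koszul complex $U\otimes\bigwedge^\bullet\g\otimes U$ resolves the bimodule $U$, as one sees from the Poincar\'e-Birkhoff-Witt filtration. Hence, for every left $U$-module $Q$, the Chevalley-Eilenberg complex of the operators $f\otimes q\mapsto f\cdot\widehat X\otimes q-f\otimes\widehat X\cdot q$ computes $P\otimes_U^{\mathbb{L}}Q$. The same holds with left and right exchanged.

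Define the Fourier coefficients $\F_M(f):=\int f\,e^{s/\hbar}\rho_M$ and put $w_M:=\F_M(1)$. By the Peter-Weyl theorem, the $\F_M(f)$ determine $f$. Integration by parts gives
\begin{equation}\label{eqn:fourier}
\F_M(u\cdot f)\,=\,\pi_M(u)\,\F_M(f)\qquad\text{for all }u\in U\quad.
\end{equation}

Consider now the trace model. For a dominant weight $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$, let $M_\lambda$ be the \textit{dual} of the irreducible representation of highest weight $\lambda$, and put $l_i:=\lambda_i+n-i$. By Harish-Chandra's theorem, the center of $U$ is $U^G=R[y_1,\dots,y_n]^{S_n}$, normalized so that a symmetric polynomial acts on $M_\lambda$ by its value at $y_i=\hbar\,l_i$. We define
\begin{equation}
c_k\,:=\,\prod_{i=1}^n(y_i+k\hbar)\quad,\qquad U_\loc\,:=\,U\big[c_k^{-1}:k\in\bbZ\big]\quad,\qquad U_A\,:=\,\bigcup_{k\geq0}(c_1\cdots c_k)^{-A}\,U\,\subset\,U_\loc\quad,
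\end{equation}
for $A\geq 1$. Frobenius' formula for the expansion of $(\Tr\,E)^m$ in characters and Weyl's dimension formula show that $w_{M_\lambda}$ is the scalar
\begin{equation}\label{eqn:w}
w_\lambda\,=\,\hbar^{-\sum_i\lambda_i}\ \frac{0!\,1!\cdots(n-1)!}{l_1!\,l_2!\cdots l_n!}\quad,
\end{equation}
with $1/l!:=0$ for $l<0$. In particular, $w_\lambda\neq0$ exactly if $\lambda_n\geq0$.

\begin{lem}\label{lem:capelli}
For the trace model the following holds.
\begin{itemize}
\item[(a)] For each $k\in\bbZ$, the map $u\mapsto u\cdot\det^{-k}$ is a bimodule isomorphism from $U$ onto $P_k:=\det^{-k}R[E_{ij}]$, and $c_k\cdot\det^{-k}=\det^{1-k}$.
\item[(b)] $P$ is flat as a left and as a right $U$-module. There is a $G$-equivariant bimodule isomorphism $\Phi:P\to U_1$ with $\Phi(1)=1$. Multiplication identifies the $A$-th tensor power of $U_1$ over $U$ with $U_A$.
\item[(c)] If $\lambda_n\geq0$, then $\F_{M_\lambda}(f)=w_\lambda\,\pi_{M_\lambda}(\Phi(f))$.
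\item[(d)] An element of $U$ that acts as zero on all $M_\lambda$ with $\lambda_n\geq N$, for some $N$, is zero.
\end{itemize}
\end{lem}
\begin{proof}
(a) For a polynomial $q$ in the matrix entries,
\[
\widehat X\cdot({\det}^{-k}q)\,=\,{\det}^{-k}\,\big(\Tr(XE)\,q+\hbar\,\ell_Xq-k\hbar\,\Tr(X)\,q\big)\quad.
\]
The first term raises the degree of $q$ and the others preserve it. So the map is filtered, and its associated graded is the isomorphism $\Sym(\g)[\hbar]\to R[E_{ij}]$ given by $X\mapsto\Tr(XE)$. It is a bimodule map because $\widehat X\cdot\det^{-k}=\det^{-k}\cdot\,\widehat X$.

Write $\lambda+k$ for $(\lambda_1+k,\dots,\lambda_n+k)$. Then $\F_{M_\lambda}(\det^{-k})=w_{\lambda+k}$, and \eqref{eqn:w} gives $c_k(\hbar l)\,w_{\lambda+k}=w_{\lambda+k-1}$ for all $\lambda$. By \eqref{eqn:fourier}, $c_k\cdot\det^{-k}$ and $\det^{1-k}$ have the same Fourier coefficients, so they agree.

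(b) By (a), $P=\bigcup_{k\geq0}P_k$ is the colimit of the sequence $U\to U\to\cdots$ whose maps are multiplication by $c_1,c_2,\dots$. This gives flatness and the isomorphism $\Phi(u\cdot\det^{-k})=u\,(c_1\cdots c_k)^{-1}$ for $k\geq0$. The $A$-th tensor power is the colimit along $c_1^A,c_2^A,\dots$, which is $U_A$.

(c) This follows from \eqref{eqn:fourier}, since the $c_k$ with $k\geq1$ act on $M_\lambda$ by non-zero scalars.

(d) For such an element $u$, all Fourier coefficients $\pi_{M_\lambda}(u)\,w_{\lambda-N}$ of $u\cdot\det^N$ vanish. Hence $u=0$ by (a).
\end{proof}

\begin{rem}
The formula in (a) is a form of the Capelli identity \cite{HU}. Convolution with $e^{\Tr E}$ is essentially the Fourier transform on matrices, and it is the basic example in the theory of $\gamma$-functions of Braverman and Kazhdan \cite{BK}. The factorials in \eqref{eqn:w} correspond to its $\gamma$-factors.
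\end{rem}

\begin{theo}\label{theo:flat}
Consider the trace model in any dimension $d\geq2$. For every box $V$, boundary charge $W$ and commutative $R$-algebra $R'$, the complex $\AAA(V;W)\otimes R'$ has cohomology only in degree $0$. Consequently, $\H^0\AAA(V;W)$ is flat over $R$ and its formation commutes with specialization of $\hbar$.
\end{theo}
\begin{proof}
Taking invariants is exact, so by Lemma \ref{lem:gauge} it suffices to treat $\mathsf{C}(V)\otimes R'$. We suppress $R'$, since Lemma \ref{lem:capelli} shows that $P$ stays flat over $U$ after base change.

Write $V=I\times[0,t_1]$ and call the last coordinate time. Let $\mathsf{T}$ consist of the interior temporal edges in $I\times[1,t_1]$. We enumerate the remaining interior edges as $e_1,e_2,\dots$ and attach to each $e_j$ a plaquette $p_j$ and an edge $e_j'\notin\mathsf{T}$.
\begin{itemize}
\item First come the edges $e_j=x\times[0,1]$, with $x$ interior in $I$, in order of decreasing first coordinate of $x$. With $e$ the edge from $x-\epsilon_1$ to $x$, put $p_j=e\times[0,1]$ and $e_j'=e\times\{0\}$.
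\item Then come the edges $e_j=e\times\{t\}$, with $e$ interior in $I$ and $0<t<t_1$, in order of increasing $t$. Put $p_j=e\times[t,t+1]$ and $e_j'=e\times\{t+1\}$.
\end{itemize}
The plaquette $p_j$ contains $e_j$ and $e_j'$, but none of $e_1,\dots,e_{j-1}$. Every other plaquette of $V$ containing $e_j'$ lies in $I\times\{0\}$ in the first case and in $I\times[t+1,t_1]$ in the second, so it contains none of $e_1,\dots,e_j$.

Let $\mathsf{C}_j$ be the Chevalley-Eilenberg complex of $\O(Y)[\hbar]$ for the edges $e_1,\dots,e_j$. Assume inductively that $\mathsf{C}_{j-1}$ has cohomology $Q$ concentrated in degree $0$. Then $\mathsf{C}_j$ is quasi-isomorphic to the Chevalley-Eilenberg complex of the operators $\nabla_{e_j,X}$ on $Q$.

Replace the coordinate $T_{e_j'}$ on $Y$ by the holonomy $E$ around $p_j$, based at the source of $e_j$. This gives $\O(Y)[\hbar]=P\otimes\O(Y')[\hbar]$, where $Y'$ carries the other coordinates. By the properties just noted, the $\nabla_{e_i,X}$ with $i<j$ act only on the second factor. Hence $Q=P\otimes Q'$. By the same properties, $\nabla_{e_j,X}$ is the sum of an operator on $Q'$ and an operator on $P$. The latter is $f\mapsto f\cdot\widehat X$ or $f\mapsto-\widehat X\cdot f$, depending on whether $E$ contains $T_{e_j}$ or its inverse. Thus $\mathsf{C}_j$ computes $P\otimes^{\mathbb{L}}_UQ'$ or $Q'\otimes^{\mathbb{L}}_UP$, which lies in degree $0$ since $P$ is flat. This completes the induction.

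Finally, $\AAA(V;W)$ is a free resolution of its $\H^0$, so the vanishing for all $R'$ implies flatness.
\end{proof}

\section{\label{sec:exact}Exact solution in two dimensions}
Let $d=2$ and let $V$ be a rectangle of area $A$, i.e.\ with $A$ plaquettes. Denote by $o$ its lower left corner and by $h$ the counter-clockwise boundary holonomy based at $o$. In the gauge where all horizontal edges and the left side are trivial, we have $E_p=T_2(x)^{-1}T_2(x+\epsilon_1)$. Enumerate these plaquette holonomies row by row from the top, and within each row from the left. They come from a basis of the fundamental group of the edge graph, so they identify $\Con(V)/\G_o$ with $G^A$, and
\begin{equation}
h\,=\,E_1E_2\cdots E_A\quad,\qquad S_V\,=\,s(E_1)+\dots+s(E_A)\quad.
\end{equation}

For a boundary charge $W$, let $\overline W$ be its restriction to the diagonal subgroup $G$. Join $o$ to the vertices of the left and top sides by going clockwise along $\partial V$, and to the other boundary vertices by going counter-clockwise. Parallel transport back along these paths moves the whole charge to $o$. It involves only boundary edges, so it commutes with $D$. It turns an observable $f\in\AAA(V;W)$ of degree $0$ into an equivariant function $\overline f:G^A\to\overline W[\hbar]$.

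\begin{propo}\label{prop:migdal}
For all $G$ and $s$, there is a quasi-isomorphism
\[
\AAA(V;W)\,\simeq\,\big(P\otimes_U^{\mathbb{L}}\cdots\otimes_U^{\mathbb{L}}P\otimes\overline W\,\big)^G
\]
with $A$ factors $P$, which is given in degree $0$ by $f\mapsto\overline f$.
\end{propo}
\begin{proof}
Move the charge to $o$, apply Lemma \ref{lem:gauge}, and take invariants under the boundary gauge transformations that are trivial at $o$. These act freely on $\Con(\partial V)$ with quotient map $h$. We obtain the polyvector fields along the fibers of the product map $G^A\to G$, with differential $\iota_{\dd S_V}+\hbar\Delta$. By Subsection \ref{subsec:haar}, the divergence is the one defined by the invariant volume forms.

The vector fields $r_X^{(j)}-\ell_X^{(j+1)}$, for $1\leq j<A$, span a copy of $\g^{A-1}$, are divergence free and trivialize the relative tangent bundle. So our complex is the Chevalley-Eilenberg complex of the corresponding Schwinger-Dyson operators on $P^{\otimes A}$. These are the differences between the right action of $\widehat X$ on the $j$-th factor and its left action on the next one, so the complex computes the derived tensor product. It remains to tensor with $\overline W$ and take $G$-invariants.
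\end{proof}

From now on we consider the trace model. For $\alpha\in U_\loc\otimes\overline W$ we write $\alpha_M:=(\pi_M\otimes\id)(\alpha)$, whenever the denominators of $\alpha$ act invertibly on $M\otimes\bbK(\hbar)$.

\begin{theo}\label{theo:exact}
Let $V$ be a rectangle of area $A$.
\begin{itemize}
\item[(a)] There is an isomorphism $\Phi_V:\H^\bullet\AAA(V;W)\to(U_A\otimes\overline W)^G$, with the target in degree $0$. It is characterized by
\begin{equation}\label{eqn:Phi}
\int\rho_M(h)\otimes\overline f\ e^{S_V/\hbar}\,=\,w_M^A\ \Phi_V(f)_M\qquad\text{for all }M=M_\lambda\text{ with }\lambda_n\geq0\quad.
\end{equation}
\item[(b)] For trivial $W$, this is the isomorphism \eqref{eqn:intro}. If $V_1,\dots,V_k\subseteq V$ have disjoint interiors and $f_i\in\H^0\AAA(V_i)$, then $\Phi_V(f_1\cdots f_k)=\Phi_{V_1}(f_1)\cdots\Phi_{V_k}(f_k)$.
\end{itemize}
\end{theo}
\begin{proof}
(a) The isomorphism is obtained by combining Proposition \ref{prop:migdal} with Lemma \ref{lem:capelli} (b). On $P^{\otimes A}$ it sends $q_1\otimes\cdots\otimes q_A$ to $\Phi(q_1)\cdots\Phi(q_A)$. For such an element the integral equals $\F_M(q_1)\cdots\F_M(q_A)$, so \eqref{eqn:Phi} follows from Lemma \ref{lem:capelli} (c). By part (d) of that lemma, it determines $\Phi_V(f)$.

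(b) The first claim holds as $U^G=R[y]^{S_n}$. Let $A_i$ be the area of $V_i$. Integrating $f_i\,e^{S_{V_i}/\hbar}$ over the interior edges of $V_i$ gives a class function $\phi_i$ of the boundary holonomy of $V_i$. The trace of \eqref{eqn:Phi} shows that $\frac{1}{\dim M}\int\chi_M\,\phi_i$ is the scalar $w_M^{A_i}\,\Phi_{V_i}(f_i)_M$. Now apply \eqref{eqn:migdal} to the decomposition of $V$ whose faces are the $V_i$ and the remaining plaquettes. Each remaining plaquette contributes $w_M$, so the result is $w_M^A\prod_i\Phi_{V_i}(f_i)_M$.
\end{proof}

In particular, the Schwinger-Dyson equations are complete: an observable whose integral over the interior edges vanishes for all boundary values is $D$-exact.

To state the consequences for area dependence, put $\mathsf{v}(y):=\prod_{i<j}(y_i-y_j)$. Define the falling factorials by $[y]_0:=1$ and $[y]_{m+1}=(y-m\hbar)\,[y]_m$ for all $m\in\bbZ$.

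\begin{theo}\label{theo:area}
\begin{itemize}
\item[(a)] Modulo any power of $\hbar$, the prefactorization algebra $\AAA$ is locally constant.
\item[(b)] Specialize $\hbar$ to a non-zero element of $\bbK$. Then $\H^\bullet\AAA(V)$ is the space of symmetric rational functions whose poles lie on the hyperplanes $y_i=-k\hbar$, $k\geq1$, and have order at most the area of $V$. No proper inclusion of rectangles induces a quasi-isomorphism. Two rectangles have the same image in $\H^0\AAA(\bbZ^2)$ if and only if they have the same area.
\item[(c)] The Wilson loop in a representation $W$ around a rectangle of area $A$ has the class
\begin{equation}\label{eqn:wilson}
\sum_{\mu}\ \frac{\mathsf{v}(y-\hbar\mu)}{\mathsf{v}(y)}\ \prod_{i=1}^n\big([y_i]_{\mu_i}\big)^{A}\quad,
\end{equation}
where $\mu$ runs over the weights of $W$ with multiplicities.
\end{itemize}
\end{theo}
\begin{proof}
By Theorems \ref{theo:flat} and \ref{theo:exact}, the cohomology after base change to $R'$ is the colimit of $R'[y]^{S_n}$ along $c_1^A,c_2^A,\dots$. Inclusions of rectangles induce the evident maps between these colimits.

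(a) For $\hbar=0$ all $c_k$ equal $y_1\cdots y_n$, and the colimit is $\bbK[y]^{S_n}[(y_1\cdots y_n)^{-1}]$ for every $A\geq1$. The claim modulo higher powers of $\hbar$ follows from flatness and the five lemma.

(b) For $\hbar\neq0$ the $c_k$ are square-free and pairwise coprime, which gives the stated description. The function $c_1^{-A}$ comes from a rectangle exactly if its area is at least $A$.

(c) If $\lambda_n$ and all $\lambda_i-\lambda_{i+1}$ are large, then $M_\lambda\otimes W\cong\bigoplus_\mu M_{\lambda-\mu}$. By the trace of \eqref{eqn:Phi}, the value of the class at $y=\hbar\,l$ is
\[
\sum_\mu\frac{\dim M_{\lambda-\mu}}{\dim M_\lambda}\,\Big(\frac{w_{\lambda-\mu}}{w_\lambda}\Big)^A\quad.
\]
This equals \eqref{eqn:wilson} by \eqref{eqn:w} and Weyl's dimension formula. Such $\lambda$ are Zariski dense.
\end{proof}

\begin{rem}
The familiar area dependence of the continuum theory is a limit of \eqref{eqn:wilson}. Over $\mathbb{C}$, put $y_i=1+\hbar(\nu_i-\tfrac12)$ with fixed distinct $\nu_i$, and let $\hbar\to0$ and $A\hbar\to\mathsf{a}$. Then $([y_i]_m)^A$ tends to $\exp\big(\tfrac{\mathsf{a}}2(\nu_i^2-(\nu_i-m)^2)\big)$, so \eqref{eqn:wilson} tends to
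\[
\sum_\mu\frac{\mathsf{v}(\nu-\mu)}{\mathsf{v}(\nu)}\,\exp\Big(-\frac{\mathsf{a}}{2}\,\big(|\nu-\mu|^2-|\nu|^2\big)\Big)\quad.
\]
When $\nu$ is a highest weight shifted by the Weyl vector, $|\nu|^2$ is the quadratic Casimir up to a constant. This is then the heat kernel formula of \cite{Migdal,Witten91} for a loop of area $\mathsf{a}$ with fixed representation outside the loop.
\end{rem}

\section{\label{sec:cat}Quantization of the dg-categories}

\subsection{The dg-categories of Wilson lines}
The operator $D$ squares to zero when charges sit on the boundary. This suggests placing the source and target of a morphism on the initial and final faces of a box.

\begin{defi}
For a box $I\subset\bbZ^{d-1}$, the dg-category $\BBB(I)$ has as objects the pairs $(W,t)$ of a representation $W$ of $\G(I)$ and a time $t\in\bbZ$. For $t<t'$, the hom-complex from $(W,t)$ to $(W',t')$ is
\[
\AAA\big(I\times[t,t'];\Hom(W,W')\big)\quad,
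\]
with $W$ placed at time $t$ and $W'$ at time $t'$. It is $\big(\O(\Con(I))\otimes\Hom(W,W')\big)^{\G(I)}[\hbar]$ for $t=t'$, and zero for $t>t'$. Composition multiplies observables and composes linear maps. The \textit{transfer morphism} $\tau_W:(W,t)\to(W,t+1)$ is given by applying $\rho_W$ to the temporal edges.
\end{defi}

Composition is a cochain map by Proposition \ref{prop:BV}. That proposition also provides products for disjoint boxes $I_1,\dots,I_k\subseteq I$. They send objects $(W_i,t)$ with a common time to $(W_1\boxtimes\cdots\boxtimes W_k,t)$, multiply morphisms, and preserve transfer morphisms. So $\BBB$ is a prefactorization algebra on $\bbZ^{d-1}$ of dg-categories graded by time, for every $d$, $G$ and $s$.

In the rest of this section we consider the trace model with $d=2$. By Theorem \ref{theo:flat}, $\BBB(I)$ is then quasi-equivalent to $\H^0\BBB(I)$.

\subsection{Harish-Chandra bimodules}
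Let $\HC$ be the $R$-linear category whose objects are the representations of $G=\GL_n$, with
\begin{equation}
\HC(W,W')\,:=\,\big(U_\loc\otimes\Hom(W,W')\big)^G\quad.
\end{equation}
This is the category of free Harish-Chandra bimodules over $U_\loc$. Call a representation $M$ \textit{large} if $\lambda_n$ is sufficiently large for all its constituents $M_\lambda$. A morphism $\alpha\in\HC(W,W')$ gives equivariant maps $\alpha_M:M\otimes W\to M\otimes W'$ over $\bbK(\hbar)$ which are natural in large $M$. These determine $\alpha$ by Lemma \ref{lem:capelli} (d). In the formulas below we suppress identity maps and permutations of tensor factors.

\begin{lem}\label{lem:HC}
\begin{itemize}
\item[(a)] $\HC$ is monoidal, with the usual tensor product of objects and with
\[
(\alpha\otimes\beta)_M\,=\,\alpha_{M\otimes W_2'}\circ\beta_M\qquad\text{for }\alpha:W_1\to W_1'~,~~\beta:W_2\to W_2'\quad.
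\]
\item[(b)] The morphisms $\gamma_W:=(\Phi\otimes\id)(\rho_W)\in\HC(W,W)$ satisfy $(\gamma_W)_M=w_{M\otimes W}\,w_M^{-1}$. They form a monoidal natural automorphism $\gamma$ of the identity functor.
\end{itemize}
\end{lem}
\begin{proof}
(a) Define the algebra map $\delta_W:U\to U\otimes\End(W)$ by $\widehat X\mapsto\widehat X-\hbar\rho_W(X)$, so that $\delta_W(u)_M=\pi_{M\otimes W}(u)$. We claim that it extends to $U_\loc$. Consider
\[
q(t)\,=\,\prod_\mu\big(t-c_k(y-\hbar\mu)\big)\quad,
\]
where $\mu$ runs over the weights of $W$ with multiplicities. These are permuted by $S_n$, so the coefficients of $q$ lie in $U^G$, and its constant term is $\pm\prod_\mu c_{k-\mu_1}$. Every constituent of $M_\lambda\otimes W$ is of the form $M_{\lambda-\mu}$, hence $q(\delta_W(c_k))=0$ by Lemma \ref{lem:capelli} (d). (This is Kostant's identity \cite{Kostant}.) So $\delta_W(c_k)$ is invertible in $U_\loc\otimes\End(W)$, which proves the claim.

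Now $\alpha\otimes\beta:=\delta_{W_2'}(\alpha)\,\beta$ satisfies the stated formula, from which associativity is immediate. The interchange law follows from naturality of $\alpha$ with respect to the equivariant map $\beta_M$.

(b) The formula follows from Lemma \ref{lem:capelli} (c), because $\F_M(\rho_W)=w_{M\otimes W}$. Any $\alpha_M$ intertwines $w_{M\otimes W}$ and $w_{M\otimes W'}$ by equivariance, and it commutes with $w_M$ by naturality. So $\gamma$ is natural. It is monoidal since
\[
\big(w_{M\otimes W_2\otimes W_1}\,w_{M\otimes W_2}^{-1}\big)\,\big(w_{M\otimes W_2}\,w_M^{-1}\big)\,=\,w_{M\otimes W_2\otimes W_1}\,w_M^{-1}\quad.
\]
A monoidal natural transformation is invertible on objects with duals, and all objects of $\HC$ have duals.
\end{proof}

Theorem \ref{theo:exact} sends a morphism $f:(W,t)\to(W',t')$ of $\H^0\BBB(I)$ with $t<t'$ to a morphism $\Phi_I(f)\in\HC(\overline W,\overline{W'})$. For $t=t'$, the function $\overline f$ is constant and we put $\Phi_I(f):=\overline f$.

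\begin{lem}\label{lem:gluing}
\begin{itemize}
\item[(a)] $\Phi_I:\H^0\BBB(I)\to\HC$ is a functor.
\item[(b)] Let $I=[a,b]$ and let $I_i=[a_i,b_i]\subseteq I$ be intervals with disjoint interiors, ordered from left to right. For morphisms $f_i$ of $\H^0\BBB(I_i)$ from time $t$ to time $t'$,
\begin{equation}\label{eqn:horizontal}
\Phi_I(f_1\cdots f_k)\,=\,\bigotimes_{i=1}^k\ \gamma^{(a_i-a)(t'-t)}\,\Phi_{I_i}(f_i)\quad.
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
The cases with equal times are immediate. For (b), fill the gaps with the observable $1$ and use induction. In both parts it then suffices to consider a rectangle $V=V_1\cup V_2$ cut into two, with $V_1$ the upper piece in (a) and the left piece in (b).

Connect the base points of the $V_i$ to $o$ along the left side, respectively the bottom side. The plaquette loops of $V_1$ and $V_2$ then form a basis of the fundamental group of the edge graph of $V$, since the two pieces meet in a path. By Subsection \ref{subsec:haar}, we may integrate over them independently. Denote by $h_i$ and $\overline f_i$ the boundary holonomies and observables of $V_i$ in these coordinates. In both cases $h=h_1h_2$.

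In (a), the composite is transported to $\overline f_1\circ\overline f_2$. So the integral \eqref{eqn:Phi} for $V$ is the composite of those for $V_1$ and $V_2$.

In (b), the final charge $W_2'$ of $f_2$ is transported in $V$ along the top and left sides of $V_1$, instead of along the common side. So the product is transported to $\overline f_1\otimes\rho_{W_2'}(h_1)\overline f_2$. The integral \eqref{eqn:Phi} for $V$ is therefore
\[
\Big(\int\rho_{M\otimes W_2'}(h_1)\otimes\overline f_1\,e^{S_{V_1}/\hbar}\Big)\circ\Big(\int\rho_M(h_2)\otimes\overline f_2\,e^{S_{V_2}/\hbar}\Big)
\,=\,\Phi_{I_1}(f_1)_{M\otimes W_2'}\ w_{M\otimes W_2'}^{A_1}\ \Phi_{I_2}(f_2)_M\ w_M^{A_2}\quad,
\]
where $A_i$ is the area of $V_i$. Dividing by $w_M^{A_1+A_2}$ gives $\Phi_{I_1}(f_1)\otimes\gamma^{A_1}\Phi_{I_2}(f_2)$.
\end{proof}

Every representation of $\G(I)$ is a sum of representations $W=\boxtimes_{x\in I}W_x$. For these, the same computation gives
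\begin{equation}\label{eqn:theta}
\theta_W\,:=\,\Phi_I(\tau_W)\,=\,\bigotimes_{x\in I}\gamma_{W_x}^{\,x-a}\quad,
\end{equation}
because the temporal edge at $x$ is transported to the holonomy around the $x-a$ plaquettes on its left. Thus $\theta_W$ is invertible for all $W$, and we may define a functor
\begin{equation}
\Psi_I:\H^0\BBB(I)\longrightarrow\HC\quad,\qquad (W,t)\longmapsto\overline W\quad,\qquad f\longmapsto\theta_{W'}^{-t'}\,\Phi_I(f)\,\theta_W^{t}\quad.
\end{equation}
It sends transfer morphisms to identities.

\begin{theo}\label{theo:cat}
\begin{itemize}
\item[(a)] $\Psi_I$ exhibits $\HC$ as the $R$-linear localization of $\H^0\BBB(I)$ at the transfer morphisms.
\item[(b)] For disjoint intervals ordered from left to right, $\Psi_I(f_1\cdots f_k)=\Psi_{I_1}(f_1)\otimes\cdots\otimes\Psi_{I_k}(f_k)$. Hence the localized categories form a locally constant prefactorization algebra on $\bbZ$.
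\item[(c)] The hom-modules of $\HC$ are flat over $R$. For every rectangle $V$, the dg-category $\FFF(V)$ is quasi-equivalent to that of cofibrant dg-modules over $\HC/\hbar$, compatibly with tensor products.
\end{itemize}
\end{theo}
\begin{proof}
(a) The powers of $\theta$ define a natural isomorphism between $\Psi_I$ and $\Phi_I$, so we may work with $\Phi_I$. For $t<t'$, it identifies the morphisms $(W,t)\to(W',t')$ with $\big(U_{(b-a)(t'-t)}\otimes\Hom(\overline W,\overline{W'})\big)^G$. Let $\sigma_W:(W,t)\to(W,t+1)$ be the morphism with $\Phi_I(\sigma_W)=\id$. If $W$ is concentrated at the vertex $a$, then $\sigma_W=\tau_W$. Every object is isomorphic to such an object at the same time, by parallel transport. Hence inverting the transfer morphisms inverts all $\sigma_W$.

The $\sigma_W$ form a natural transformation from the identity to the time shift, and they commute with this shift. The localization at them thus has as hom-modules the colimits for $t'\to\infty$. It is equivalent to the subcategory $\HC_+\subseteq\HC$ in which only the $c_k$ with $k\geq1$ are inverted.

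Now place an arbitrary $W$ at $a$ and $\det^j$ at $a+1$, with $j\geq1$. By \eqref{eqn:theta} and Lemma \ref{lem:capelli} (a), the transfer morphism becomes $c_0c_{-1}\cdots c_{1-j}\cdot\id$ on $W\otimes\det^j$. Every representation is of this form. So inverting the transfer morphisms in $\HC_+$ inverts the central elements $c_k$ with $k\leq0$ on all objects, and this central localization is $\HC$. Conversely, all $\theta_W$ are invertible in $\HC$.

(b) Apply \eqref{eqn:horizontal} to the $f_i$ and to the transfer morphisms, and use naturality of $\gamma$. The total exponent of $\gamma$ on the $i$-th factor is $(a_i-a)\big(-t'+(t'-t)+t\big)=0$.

(c) The algebra $U_\loc$ is torsion free over $R$, and $U_\loc/\hbar=U_A/\hbar=\O(G)$. The dg-category $\FFF(V)$ is compactly generated by the objects $\O(Z(V))\otimes W$, for $W$ a representation of $\G(V)$. By parallel transport it suffices to take $W$ concentrated at $o$. The hom-complexes between these generators are $\AAA(V;\Hom(W,W'))/\hbar$. By Theorems \ref{theo:flat} and \ref{theo:exact}, their cohomology is $(\O(G)\otimes\Hom(W,W'))^G$, in degree $0$. Modulo $\hbar$, the map $\Phi_V$ is restriction to the diagonal $G\subseteq G^A$, so it respects composition and tensor products. The claim follows by Morita theory.
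\end{proof}

\subsection{The obstruction in two directions}
The dg-modules over $\HC$ thus quantize $\FFF$, together with its product in the horizontal direction. The vertical product cannot be quantized at the same time.

\begin{propo}\label{prop:nogo}
Let $\FFF'$ be a locally constant prefactorization algebra on $\bbZ^2$ with values in dg-categories over $R/\hbar^2$. Endow its homotopy category with the monoidal structure given by horizontal products. Then there is no faithful $R$-linear monoidal functor from $\HC/\hbar^2$ to this category.
\end{propo}
\begin{proof}
Let $z$ be an endomorphism of the unit and $W$ an object of the homotopy category. Represent $W$ on a rectangle $V_0$ and $z$ on a rectangle to its left. Inside a large rectangle $V$, choose a zigzag of inclusions of rectangles, all disjoint from $V_0$, which ends to the right of $V_0$. By local constancy we may transport $z$ along this zigzag. By compatibility with operadic composition, this changes neither its image in $V$ nor the endomorphism that it induces on the image of $W$. Hence $z\otimes\id_W=\id_W\otimes z$.

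In $\HC$, take $W=\bbK^n$ and $z=\widehat X$ with $X$ the identity matrix. Then $z\otimes\id_W-\id_W\otimes z=\delta_W(z)-z=-\hbar\,\id$, which is non-zero modulo $\hbar^2$.
\end{proof}

\begin{rem}
The last identity is Gauss's law: the flux $\Tr\,E$ jumps by $\hbar$ across a Wilson line. The proof excludes every locally constant deformation of $\FFF$ on $\bbZ^2$ in which this jump occurs. In this sense the one-directional quantization proposed in \cite[Remark 5.4]{BFS} is the most one can ask for. Although the localized categories do not depend on areas, the comparison with the BV complexes does: by \eqref{eqn:horizontal}, moving a Wilson line across $A$ plaquettes acts by $\gamma^A$.

The description of Harish-Chandra bimodules by the functors $(-)\otimes W$ goes back to \cite{BG}, and they are known to quantize the stack $[\g^*/G]$, see e.g.\ \cite{KS}. The content of Theorem \ref{theo:cat} is that they arise from the lattice BV complexes, with the localization at the $c_k$ forced by time evolution. For a functorial treatment of area-dependent Yang-Mills theory with Wilson lines, see \cite{RS}.
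\end{rem}

\section{\label{sec:closed}Closed surfaces and circle bundles}
Modulo $\hbar$, the automorphism $\gamma$ is $\rho_W(E)$, which is not the identity. We now show that the classical theory accordingly detects areas on closed surfaces.

Let $\Sigma$ be a closed connected oriented surface of genus $\geq1$, with a cell decomposition having $A$ faces. An example is the quotient of $\bbZ^2$ by a sublattice of index $A$. The trace action $S=\sum_p\Tr\,E_p$, with all faces oriented like $\Sigma$, is a function on $[\Con(\Sigma)/\G(\Sigma)]$. Contracting a spanning tree changes neither this stack nor $S$, so we may assume that there is a single vertex.

Let $F$ be the group algebra of the free group on the $T_e$. The sum of the boundary words of the faces is a potential $\varphi=\sum_pE_p\in F/[F,F]$. Its Ginzburg dg-algebra \cite{Ginzburg} is the free extension
\begin{equation}
\Gamma\,=\,F\langle T_e^*,t\rangle\quad,\qquad|T_e^*|=-1~,~~|t|=-2\quad,\qquad \dd T_e^*=\frac{\partial\varphi}{\partial T_e}~,~~\dd t=\sum_e[T_e,T_e^*]\quad,
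\end{equation}
where $\partial/\partial T_e$ is the cyclic derivative. Replacing each generator by an $n\times n$-matrix of generators gives a commutative dg-algebra $\Gamma_n$. It is the algebra $\O(Z)$ of Subsection \ref{subsec:loci} for $\Sigma$, the antifields being the entries of $T_e^*T_e$ and $t$. Hence $\dCrit(S)\simeq[\mathrm{Spec}(\Gamma_n)/\GL_n]$ by \cite{BSS}.

\begin{theo}\label{theo:closed}
Let $N\to\Sigma$ be the principal circle bundle with Euler number $A$.
\begin{itemize}
\item[(a)] $\Gamma$ is quasi-isomorphic to the group algebra $\bbK[\pi_1N]$.
\item[(b)] For every $n$, the derived critical locus $\dCrit(S)$ is equivalent to the derived character stack $\mathrm{Map}(N,B\GL_n)$.
\end{itemize}
\end{theo}
\begin{proof}
(a) Each corner of a face determines a cyclic rotation of its boundary word, namely the holonomy based at that corner. Since $\Sigma$ is oriented, each edge $e$ occurs once as $\alpha T_e\beta$ and once as $\alpha'T_e^{-1}\beta'$ in the boundary words. Hence
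\[
\frac{\partial\varphi}{\partial T_e}\,T_e\,=\,\beta\alpha\,T_e-T_e^{-1}\beta'\alpha'\quad.
\]
This is the difference of the holonomies of the two corners adjacent to the initial end of $e$. Conjugating by $T_e$ gives the two corners adjacent to its terminal end. The link of the vertex is a circle, so in $\H^0\Gamma$ all corner holonomies equal a single element $z$, and $T_ezT_e^{-1}=z$. Conversely, these relations imply that all cyclic derivatives vanish. Therefore $\H^0\Gamma=\bbK[\Pi]$ with
\begin{equation}
\Pi\,=\,\big\langle\,T_e,\,z\ \big\vert\ z\text{ is central and }E_p=z\text{ for all faces }p\,\big\rangle\quad.
\end{equation}
The bundle $N$ has a section over the $1$-skeleton whose obstruction is $1$ on every face. By van Kampen's theorem, $\Pi\cong\pi_1N$. We show in Appendix \ref{app:ginzburg} that $\H^{<0}\Gamma=0$.

(b) Let $B$ be a commutative dg-algebra in non-positive degrees. The space of maps $\Gamma_n\to B$ is the space of dg-algebra maps $\Gamma\to\mathrm{Mat}_n(B)$. Indeed, for $F$ in place of $\Gamma$ both spaces are products of copies of $\GL_n(B)$, and the statement is preserved under freely adjoining generators. By (a), this is the space of maps $\bbK[\Pi]\to\mathrm{Mat}_n(B)$, i.e.\ of pointed maps from $B\Pi\simeq N$ to $B\GL_n(B)$. These identifications are natural in $B$ and compatible with conjugation. Passing to the quotient by $\GL_n$ proves the claim.
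\end{proof}

\begin{rem}
Already for $n=1$, the critical locus has $A$ geometric components, as $\H_1(N;\bbZ)$ has torsion subgroup $\bbZ/A$. So the local constancy proved in \cite{BFS} does not make the classical theory topological. Theorem \ref{theo:closed} is a lattice and derived counterpart of the description by Atiyah and Bott \cite{AB} of Yang-Mills connections through a central extension of $\pi_1\Sigma$. A similar exchange of area and Euler number relates $q$-deformed Yang-Mills theory to Chern-Simons theory in \cite{AOSV}.
\end{rem}

\begin{rem}
Ginzburg conjectured that fundamental group algebras of closed orientable aspherical $3$-manifolds come from potentials \cite[Conjecture 6.2.1]{Ginzburg}. Davison disproved this for hyperbolic manifolds and conjectured that it holds for circle bundles \cite[Conjecture 7.1.1]{Davison}. He proved it for $\Sigma\times S^1$, using potentials obtained from tilings of $\Sigma$, and Mistry \cite{Mistry} treated mapping tori of finite order automorphisms. All these examples have Euler number zero. Theorem \ref{theo:closed} (a) covers every non-zero Euler number, since its sign does not affect the group. Together with Davison's result, it settles the conjecture for all aspherical principal circle bundles over closed oriented surfaces. For $A=1$, the potential is simply the surface relator $\prod_ia_ib_ia_i^{-1}b_i^{-1}$.
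\end{rem}

\appendix
\section{\label{app:ginzburg}Cohomology computation for Theorem \ref{theo:closed}}
Put $J:=\H^0\Gamma=\bbK[\Pi]$ and $J^e:=J\otimes J^{\mathrm{op}}$. We adapt Ginzburg's argument \cite[Section 5]{Ginzburg}, avoiding the use of gradings or completions.

The bimodule of noncommutative $1$-forms on $\Gamma$ is freely generated by $\delta T_e$, $\delta T_e^*$ and $\delta t$. Hence $J\otimes_\Gamma^{\mathbb{L}}J$ is computed by the complex of free bimodules
\begin{equation}
C\,=\,\Big(J\,\delta t\,J\longrightarrow\bigoplus_eJ\,\delta T_e^*\,J\longrightarrow\bigoplus_eJ\,\delta T_e\,J\longrightarrow J\otimes J\Big)
\end{equation}
in degrees $-3,\dots,0$. Up to signs, its differentials are
\[
\delta t\mapsto\sum_e[T_e,\delta T_e^*]\quad,\qquad\delta T_e^*\mapsto\delta\Big(\frac{\partial\varphi}{\partial T_e}\Big)\quad,\qquad\delta T_e\mapsto T_e\otimes1-1\otimes T_e\quad.
\]
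The last three terms are the beginning of the free bimodule resolution associated with the presentation $J=F/(\partial\varphi/\partial T_e)$. So $\H^0C=J$ and $\H^{-1}C=0$.

Under $\Hom_{J^e}(-,J^e)$, the first and last differentials are transposes of each other up to sign. The middle one is the Hessian of $\varphi$, which is its own transpose. Therefore
\[
\H^{-3}C\,\cong\,\Ext^0_{J^e}(J,J^e)\quad,\qquad\H^{-2}C\,\cong\,\Ext^1_{J^e}(J,J^e)\quad.
\]
These are the groups $\H^i(\Pi,J\otimes J)$, $i=0,1$, for the conjugation action, under which $J\otimes J$ is a free $\bbK[\Pi]$-module. Since $N$ is a closed orientable aspherical $3$-manifold, they are direct sums of copies of $\H^i_c(\widetilde N)\cong\H_{3-i}(\widetilde N)=0$. We conclude that the multiplication map $J\otimes_\Gamma^{\mathbb{L}}J\to J$ is a quasi-isomorphism.

Let $Q$ be the kernel of $\Gamma\to J$. By what we have just shown, $J\otimes_\Gamma^{\mathbb{L}}Q$ is acyclic. Suppose that $Q$ is not acyclic and let $\H^{k}Q$ be its highest non-zero cohomology. As $\Gamma$ lies in non-positive degrees and $\H^0\Gamma=J$, we obtain
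\[
\H^k\big(J\otimes_\Gamma^{\mathbb{L}}Q\big)\,\cong\,J\otimes_J\H^kQ\,\neq\,0\quad,
\]
a contradiction. Hence $\Gamma\to J$ is a quasi-isomorphism.

\end{document}
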